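\documentclass[11pt]{article}

\usepackage{fullpage, amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A short proof of the surgery triangle for lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Greene showed that N\'emethi's lattice cohomology satisfies a surgery exact triangle, induced by a short exact sequence of complexes. We give a short proof of this theorem, for every graph and with the same maps. After a rescaling, the first map is multiplication by a theta series, and exactness follows by writing this series as $1+y$ times a unit.
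\end{abstract}

\section{Introduction.}

This note concerns the surgery exact triangle in {\em lattice cohomology}. A weighted graph $G$ determines a complex $\cC^+(G)$, built from the cubes in a lattice, with cohomology $\HH^+(G)$. N\'emethi \cite{Nlattice} introduced this group for negative definite graphs, extending work of Ozsv\'ath and Szab\'o \cite{OSplumbed}. He conjectured that for a tree it computes the Heegaard Floer homology of the associated plumbed 3-manifold, and Zemke \cite{Zlattice} has since established the equivalence of the two theories. An early piece of evidence was the theorem of Greene \cite{Greene} that $\HH^+$, with coefficients in $\Z/2\Z$, has an exact triangle relating $G$ to the graphs obtained by deleting a vertex and by raising its weight by one.

Greene's proof starts from two maps $A$ and $B$ defined in degree zero in \cite{OSplumbed}. He extends them to all degrees, computes the powers of $U$ in $A$ by a formula with four cases, and determines when the exponents vanish. Exactness then takes five steps, among them a leading term argument and an induction over a filtration. N\'emethi \cite{Nexact} proved the theorem over $\Z$ for non-degenerate graphs, constructing $A$ by way of a blow-up and following the same main steps. Ozsv\'ath, Stipsicz, and Szab\'o gave a proof for the dual, homological theory in \cite[Appendix]{OSSspectral}.

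Our aim is to prove Greene's theorem, Theorem \ref{thm:triangle} below, without examining the matrix entries of $A$. We rescale $\cC^+(G)$ so that the weights of the cubes disappear from the differential and enter only through submodules by which we divide (Proposition \ref{prop:model}). The map $A$ becomes multiplication by a single power series $\Theta$ in two commuting operators $x$ and $y$, the same series in every degree. Shifting the index of summation shows that it is a chain map. Pairing its terms shows that $\Theta$ is $1+y$ times a unit. On each summand of the complex, $y$ is either locally nilpotent or a free Laurent variable, and exactness is immediate in both cases. The proof uses no outside results. It also gives N\'emethi's integral version, as we explain in \S\ref{ss:Z}.

Several of the ingredients have appeared elsewhere. The closest work is Zemke's derivation of the Heegaard Floer triangle from his knot surgery algebra \cite[\S 18.3]{Zbordered}, \cite[\S 12]{Zgeneral}. He uses explicit power series in two variables, and the invertibility of such series, to construct a homotopy equivalence of type-$D$ modules for solid tori. Our operators $x$ and $y$ correspond to his two variables, and the relations (\ref{eqn:commute}) are relations of his algebra with the order of multiplication reversed. What we add is that, by Proposition \ref{prop:model}, algebra of this kind applies directly to the lattice complex of any graph, and proves exactness at the chain level with no homotopies or bordered modules. The division of the lattice complex according to whether a cube involves a chosen vertex underlies the mapping cone formula of \cite{OSSknots}, and two-variable versions of the complex appear in \cite{BLZ}. For the role of theta series in the Floer-theoretic triangle, see Lekili and Perutz \cite{LP}.

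\section{The lattice complex.}\label{s:complex}

Let $G$ be a finite graph with vertex set $V$, integer weights $m(w)$ on its vertices, and signs on its edges. Let $L=L(G)$ be the free abelian group on classes $E_w$, $w \in V$. It carries a symmetric pairing in which $(E_w,E_w)=m(w)$ and, for $u \neq w$, $(E_u,E_w)$ counts the edges joining $u$ and $w$ with sign. We make no assumption on this pairing. For $T \subset V$ put $E_T=\sum_{w \in T}E_w$.

Let $\Char(G)$ be the set of $k \in \Hom(L,\Z)$ such that $k(l) \equiv (l,l) \pmod 2$ for all $l \in L$, and write $k+2l$ for $k+2(l,\cdot)$. For $k \in \Char(G)$, $l \in L$, and $S \subset V$, define the integers
\[ \chi_k(l)=-\tfrac12\big(k(l)+(l,l)\big), \qquad h(k,S)=\max_{T \subset S}\chi_k(E_T). \]
Expanding the pairing gives
\begin{equation}\label{eqn:cocycle}
\chi_k(l+l')=\chi_k(l)+\chi_{k+2l}(l').
\end{equation}

Set $\F=\Z/2\Z$ and $\cT_0^+=\F[U,U^{-1}]/U\F[U]$.

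\begin{defin}\label{def:complex}
The complex $\cC^+(G)$ is the $\F[U]$-module of finitely supported functions $\phi:\Char(G)\times\cP(V)\to\cT_0^+$, graded by $|S|$, with differential
\begin{equation}\label{eqn:delta}
\begin{split}
(\delta\phi)(k,S)=\sum_{w \in S}\Big( & U^{h(k,S)-h(k,S-w)}\,\phi(k,S-w) \\
&+U^{h(k,S)-\chi_k(E_w)-h(k+2E_w,S-w)}\,\phi(k+2E_w,S-w)\Big).
\end{split}
\end{equation}
Its cohomology is the {\em lattice cohomology} $\HH^+(G)$.
\end{defin}

\noindent In \cite{Greene} the differential is written in terms of $q(k)=-\frac18(k,k)$ and its maximum $q(k,S)$ over the vertices of a cube. Since $\chi_k(l)=q(k+2l)-q(k)$ and $h(k,S)=q(k,S)-q(k)$, the exponents there are those of (\ref{eqn:delta}), which make sense for degenerate pairings as well. Finite support is explicit in \cite{Nexact}, and it is needed in \cite{Greene} for the sum defining $B$ to make sense.

We now rescale the complex. Let $M$ be the module of finitely supported functions $\Char(G)\to\F[U,U^{-1}]$, and let $N \subset M$ consist of those with values in $U\F[U]$. For $T \subset V$, define an automorphism $\tau_T$ of $M$ by
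\[ (\tau_Tf)(k)=U^{-\chi_k(E_T)}f(k+2E_T), \]
and abbreviate $\tau_w=\tau_{\{w\}}$. By (\ref{eqn:cocycle}), the $\tau_w$ commute and $\tau_T=\prod_{w\in T}\tau_w$. Put
\[ N_S=\sum_{T \subset S}\tau_TN, \qquad C_S=M/N_S. \]
For $w \notin S$ we have $N_{S \cup w}=N_S+\tau_wN_S$, so both $1$ and $\tau_w$ induce maps $C_S \to C_{S\cup w}$.

\begin{prop}\label{prop:model}
The complex $\cC^+(G)$ is isomorphic to $\bigoplus_{S\subset V}C_S$, equipped with the differential whose components are $1+\tau_w:C_S\to C_{S\cup w}$ for $w \notin S$.
\end{prop}

\begin{proof}
The submodule $\tau_TN$ consists of the $f\in M$ with $f(k)\in U^{1-\chi_k(E_T)}\F[U]$ for all $k$. Summing over $T \subset S$ gives
\begin{equation}\label{eqn:NS}
N_S=\{f\in M \;|\; f(k)\in U^{1-h(k,S)}\F[U]\text{ for all }k\}.
\end{equation}
Hence the substitution $\phi(k,S)=U^{h(k,S)}f_S(k)$ identifies cochains $\phi$ with elements $(f_S)\in\bigoplus_S C_S$. It turns the summand of (\ref{eqn:delta}) indexed by $w$ into $U^{h(k,S)}\big((1+\tau_w)f_{S-w}\big)(k)$.
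\end{proof}

\noindent From now on we use this description of the complex.

\section{Statement of the theorem.}

Fix $v \in V$. Write $G_{+1}(v)$ for the graph $G$ with $m(v)$ replaced by $m(v)+1$, and $G-v$ for the subgraph induced on $V-v$.

\begin{thm}[Greene {\cite[Theorem 3.1]{Greene}}]\label{thm:triangle}
For every $G$ and $v$, there is a short exact sequence of complexes of $\F[U]$-modules
\[ 0\to\cC^+(G_{+1}(v))\stackrel{A}{\longrightarrow}\cC^+(G)\stackrel{B}{\longrightarrow}\cC^+(G-v)\to0, \]
and hence an $\F[U]$-equivariant exact triangle
\[ \cdots\to\HH^+(G_{+1}(v))\to\HH^+(G)\to\HH^+(G-v)\to\HH^+(G_{+1}(v))\to\cdots. \]
\end{thm}

\noindent We construct the maps in \S\ref{s:maps} and prove exactness in \S\ref{s:exact}. Objects attached to $G_{+1}(v)$ carry a prime, and those attached to $G-v$ carry a bar.

\section{Construction of the maps.}\label{s:maps}

\subsection{The operators $x$ and $y$.}

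Write $k\in\Char(G)$ as $(K,t)$, where $K\in\Char(G-v)$ is the restriction of $k$ and $t=k(E_v)\in m(v)+2\Z$. Define commuting automorphisms of $M$ by
\[ (yf)(K,t)=f(K,t+2), \qquad x=Uy^{-1}. \]
Raising $t$ by $2$ leaves $\chi_k(E_T)$ unchanged if $v\notin T$, and lowers it by $1$ if $v\in T$. Thus $x$ and $y$ commute with $\tau_T$ if $v\notin T$, while
\begin{equation}\label{eqn:commute}
y\,\tau_T=\tau_T\,Uy \quad\text{and}\quad x\,\tau_T=\tau_T\,y^{-1} \qquad\text{if }v\in T.
\end{equation}
Since $U$ and $y^{\pm1}$ preserve $N$, it follows that $x$ and $y$ preserve every $\tau_TN$, and so they act on every $C_S$. Call an operator {\em locally nilpotent} if each element is killed by some power of it.

\begin{prop}\label{prop:nil}
The operator $x$ is locally nilpotent on every $C_S$. If $v\in S$, then so is $y$.
\end{prop}

\begin{proof}
Given $f\in M$, choose $n\ge0$ with $U^nf\in N$. Then
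\[ x^nf=y^{-n}U^nf\in N \qquad\text{and}\qquad y^n\tau_vf=\tau_vy^nU^nf\in\tau_vN. \]
The first claim follows because $N\subset N_S$. The second follows because $\tau_vM=M$, and $\tau_vN\subset N_S$ when $v\in S$.
\end{proof}

\noindent In particular, each $C_S$ is a module over the ring $R=\F[y][[x]]$.

\subsection{The map $A$.}

Identify $(K,t-1)\in\Char(G_{+1}(v))$ with $(K,t)\in\Char(G)$, so that $M'=M$. This preserves each $\chi_k(E_T)$: on passing from $G$ to $G_{+1}(v)$, nothing changes if $v \notin T$, while if $v\in T$, then $k(E_T)$ falls by $1$ and $(E_T,E_T)$ rises by $1$. Hence $C'_S=C_S$ by (\ref{eqn:NS}). The only difference between the two complexes is that adding $2E_v$ now raises $t$ by a further $2$. That is,
\[ \tau'_v=\tau_vy, \qquad \tau'_w=\tau_w \quad (w\neq v). \]
Define $A$ on each $C_S$ to be multiplication by
\[ \Theta=\sum_{j\in\Z}\theta_j\in R, \qquad\text{where}\quad \theta_j=x^{j(j-1)/2}\,y^{j(j+1)/2}=U^{j(j-1)/2}\,y^j. \]

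\subsection{The map $B$.}

Identify $M$ with the module of Laurent polynomials $\bar M[y,y^{-1}]$ by sending $f$ to $\sum_i f(\,\cdot\,,m(v)-2i)\,y^i$. This respects the action of $y$. For $w \neq v$, adding $2E_w$ raises $t$ by $2(E_v,E_w)$, so
\begin{equation}\label{eqn:taubar}
\tau_w=y^{(E_v,E_w)}\,\bar\tau_w.
\end{equation}
If $v\notin S$, then $h((K,t),S)=\bar h(K,S)$ for all $t$, so (\ref{eqn:NS}) gives
\begin{equation}\label{eqn:laurent}
C_S=\bar C_S[y,y^{-1}].
\end{equation}
Define $B$ on $C_S$ to be evaluation at $y=1$ if $v\notin S$, and zero if $v\in S$.

\begin{prop}\label{prop:AB}
The maps $A$ and $B$ are $\F[U]$-equivariant chain maps.
\end{prop}

\begin{proof}
Equivariance is clear. The projections $1:C_S\to C_{S\cup w}$ and the maps $\tau_w$ with $w\neq v$ commute with $x$ and $y$, and hence with $\Theta$. For the remaining term of the differential, (\ref{eqn:commute}) gives
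\[ \theta_j\,\tau'_v=U^{j(j-1)/2}\,y^j\,\tau_v\,y=\tau_v\,U^{j(j+1)/2}\,y^{j+1}=\tau_v\,\theta_{j+1}. \]
Regard both sides as maps $C_S\to C_{S\cup v}$, where $v \notin S$, and sum over $j$. The sums are finite on each element by Proposition \ref{prop:nil}, and we obtain $\Theta\tau_v'=\tau_v\Theta$. Thus $A$ is a chain map.

The $C_S$ with $v\in S$ form a subcomplex, which $B$ kills. The differential on the quotient has components $1+\tau_w$ with $w\ne v$, and setting $y=1$ turns these into $1+\bar\tau_w$ by (\ref{eqn:taubar}). Thus $B$ is a chain map.
\end{proof}

Although the proof does not need it, we note that these are Greene's maps. Undoing the substitution of Proposition \ref{prop:model} and the shift in $t$, and putting $j=i+1$, we find
\begin{align*}
(A\phi)((K,t),S)&=\sum_{i\in\Z}U^{h((K,t),S)-h'((K,t+2i+1),S)+i(i+1)/2}\,\phi((K,t+2i+1),S),\\
(B\phi)(K,S)&=\sum_{i\in\Z}\phi((K,m(v)+2i),S),
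\end{align*}
as in \cite[\S4]{Greene}.

\section{Exactness of the sequence.}\label{s:exact}

\subsection{Proof of Theorem \ref{thm:triangle}.}\label{ss:proof}

Since $\theta_{j+1}=y^{2j+1}\theta_{-j}$, pairing the terms of $\Theta$ gives
\[ \Theta=\sum_{j\ge0}\theta_{-j}\,(1+y^{2j+1})=(1+y)\,\Omega, \qquad \Omega=\sum_{j\ge0}\theta_{-j}\,(1-y+y^2-\cdots+y^{2j}). \]
Now $\theta_0=1$, and $x$ divides $\theta_{-j}$ in $R$ for $j\ge1$. So $\Omega\in1+xR$, and $\Omega$ is a unit of $R$. Consequently $A$ has the same kernel and image on $C_S$ as $1+y$ does. Both $A$ and $B$ respect the decomposition by $S$, so we may treat one $S$ at a time.

If $v\in S$, then $y$ is locally nilpotent on $C_S$, so $1+y$ has the inverse $\sum_{n\ge0}(-y)^n$. Thus
\[ 0\to C_S\xrightarrow{\;1+y\;}C_S\to0 \]
is exact. If $v\notin S$, then by (\ref{eqn:laurent}) the sequence in question is
\[ 0\to\bar C_S[y,y^{-1}]\xrightarrow{\;1+y\;}\bar C_S[y,y^{-1}]\xrightarrow{\;y=1\;}\bar C_S\to0, \]
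which is exact by division of polynomials by $1+y$. Together with Proposition \ref{prop:AB}, this establishes the short exact sequence of complexes. The triangle is its long exact sequence in cohomology. \qed

\subsection{Integer coefficients.}\label{ss:Z}

The same proof works over $\Z$, provided that the pairing on $L(G-v)$ is non-degenerate. This includes \cite[Theorem A]{Nexact}, where all three pairings are assumed non-degenerate.

Orient the cubes by means of an ordering of $V$. The components of the differential in Proposition \ref{prop:model} become $\pm(1-\tau_w)$, where the sign depends only on the number of elements of $S$ preceding $w$. Everything we proved about $A$ holds verbatim. The cokernel of $1+y$ is now given by evaluation at $y=-1$, which turns $\tau_w$ into $(-1)^{(E_v,E_w)}\bar\tau_w$. We remove this sign as in \cite[\S4.3]{Nexact}. By non-degeneracy, $L(G-v)$ acts freely on $\Char(G-v)$, so we may choose a point $K_0$ in each orbit and set $\epsilon(K_0+2l)=(-1)^{(E_v,l)}$. Multiplication by the function $\epsilon$ is an automorphism of each $\bar C_S$, and $\bar\tau_w\epsilon=(-1)^{(E_v,E_w)}\epsilon\bar\tau_w$. For $v \notin S$, let $B$ be evaluation at $y=-1$ followed by $\epsilon$, and for $v \in S$ let it be zero as before. Then $B$ is a chain map, and the argument of \S\ref{ss:proof} shows that the sequence is exact.

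\begin{thebibliography}{99}

\bibitem{BLZ} M. Borodzik, B. Liu, and I. Zemke, {\em Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem{Greene} J. Greene, {\em A surgery triangle for lattice cohomology}, Algebr. Geom. Topol. {\bf 13} (2013), 441--451. Our references are to the 2008 version, arXiv:0810.0862.

\bibitem{LP} Y. Lekili and T. Perutz, {\em Fukaya categories of the torus and Dehn surgery}, arXiv:1102.3160.

\bibitem{Nlattice} A. N\'emethi, {\em Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 507--543.

\bibitem{Nexact} A. N\'emethi, {\em Two exact sequences for lattice cohomology}, in Contemp. Math. {\bf 546}, Amer. Math. Soc., 2011; arXiv:1001.0640.

\bibitem{OSSspectral} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, {\em A spectral sequence on lattice homology}, Quantum Topol. {\bf 5} (2014), 487--521.

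\bibitem{OSSknots} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, {\em Knots in lattice homology}, Comment. Math. Helv. {\bf 89} (2014), 783--818.

\bibitem{OSplumbed} P. Ozsv\'ath and Z. Szab\'o, {\em On the Floer homology of plumbed three-manifolds}, Geom. Topol. {\bf 7} (2003), 185--224.

\bibitem{Zbordered} I. Zemke, {\em Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem{Zlattice} I. Zemke, {\em The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\bibitem{Zgeneral} I. Zemke, {\em A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\end{thebibliography}

\end{document}
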